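\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Binomiality of colored Gaussian models: a short proof]{A short proof of the binomiality criterion\\ for colored Gaussian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biaggi, Draisma and Mi\v{s}inov\'a proved that the Gaussian model of a
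connected colored graph has a binomial vanishing ideal exactly when the graph
is a triangle-regular block graph, and that the ideal is then generated by
explicit binomials of degrees one and two. We give a short, self-contained
proof of both statements. Necessity follows by inverting a few explicit
matrices, sufficiency from the uniqueness of the solution of one linear
system, and the generators from an exchange argument with three cases.
\end{abstract}

\maketitle

\section{Introduction}

A statistical model defined by binomials is unusually easy to work with: it
has a monomial parametrization, and generating its ideal becomes a
combinatorial problem about moves between monomials \cite{DS98}. For Gaussian
graphical models, the search for such descriptions goes back to
\cite{SU10,MS21}. The variant in which a linear change of coordinates is
allowed is studied in \cite{KV24,BDGMM26}.

Here we keep the original coordinates and consider the colored models of
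\cite{HL08}. Let $G$ be a graph with colored vertices and edges. Its
concentration matrices are the positive definite matrices that vanish at the
non-edges and have equal entries at positions of equal color. Let $I_G$ be the
ideal of polynomial relations among the entries $\sigma_{ij}$ of their
inverses. A \emph{binomial} is a difference of two monomials. We give a new
proof of the following theorem of Biaggi, Draisma and Mi\v{s}inov\'a.

\begin{theorem}[{\cite[Theorem 1.1]{BDM}}]\label{thm:main}
Let $G$ be a connected colored graph in which no vertex has the color of an
edge. Binomials generate $I_G$ precisely when $G$ is a triangle-regular block
graph.
\end{theorem}

We also prove the full version of the theorem, which lists generators. For
block graphs with all colors distinct, binomiality and the generators are due
to Misra and Sullivant \cite{MS21}. Coons, Maraj, Misra and Sorea
\cite{CMMS23} extended this to colorings by the orbits of a group. Triangle
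regularity was introduced in \cite{BDM}, which contains the only earlier proof
of Theorem~\ref{thm:main} known to us; our references are to its arXiv
version. There, necessity is proved with Talaska's formula for minors
\cite{Tal12} and an analysis of forbidden configurations. Sufficiency is
deduced from the generators. This takes a recursive removal of cliques, a
theory of quasi-automorphisms, a completion of $G$, Jensen's theorem on Jordan
algebras \cite{Jen88}, and the main theorem of \cite{MS21}.

The proof below needs none of these tools. For necessity, we observe that
binomial equations force certain explicit matrices into the closure of the
model, and we read off the conditions on $G$ from their inverses. For
sufficiency, we reverse the order of \cite{BDM} and prove binomiality first,
by linear algebra. Differentiating the resulting parametrization then shows
that vertices of equal color see the same colored shortest paths. This one
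fact replaces the recursive structure theory and leads quickly to the
generators.

Several ideas are borrowed. The shortest path map, the two kinds of moves and
the dimension count come from \cite{MS21,CMMS23,BDM}, and lowest-order terms
of the inverse matrix are used in \cite{MS21,BDM}. That binomial equations are
compatible with entrywise products is standard; see, e.g., \cite{ABC22}. The
first step of Proposition~\ref{prop:inverse} is a case of a result on product
distance matrices \cite{BS13}, and its second step uses a truncated form of
the Jordan product that appears in \cite{Jen88,CMMS23,BDM}. The up-and-down
shape of shortest paths, and the idea of working at maximal depth, are from
\cite{BDM}. Our depth function is the eccentricity, whose unimodality is known
for the larger class of Helly graphs; see \cite{DG20}. Everything we use from
these sources is proved here.

Section~\ref{sec:defs} fixes definitions, and Section~\ref{sec:statement}
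states the full theorem. The two implications of Theorem~\ref{thm:main} are
proved in Sections~\ref{sec:nec} and~\ref{sec:suf}. Section~\ref{sec:comb}
describes shortest paths, and Section~\ref{sec:gens} uses this description to
obtain the generators.

\section{Definitions and preliminaries}\label{sec:defs}

\subsection{The model and its ideal}

Throughout, $G=(V,E)$ is a finite, simple, connected graph, and $\lambda$ is a
coloring of $V\cup E$ with $c$ colors, none of which is used for both a vertex
and an edge. We write $ij$ for an edge $\{i,j\}$, $N(i)$ for the set of
neighbors of $i$, and $d(i,j)$ for the distance. A function on $V$ or on $E$
is \emph{color-constant} if its value depends only on the color of its
argument.

Let $\cU$ be the space of real symmetric $V\times V$ matrices $K=(k_{ij})$
with $k_{ij}=0$ whenever $d(i,j)\ge2$. Let $\pi$ be the projection onto $\cU$
that replaces these entries of a symmetric matrix by zero. Let
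$\cL\subseteq\cU$ be the subspace where $k_{ii}$ is color-constant on $V$ and
$k_{ij}$ is color-constant on $E$. It has dimension $c$ and contains the
identity $\Id$ and the adjacency matrix $A$.

Let $\R[\Sigma]$ be the polynomial ring in the variables
$\sigma_{ij}=\sigma_{ji}$. The ideal $I_G$ is the kernel of the map
$\sigma_{ij}\mapsto(K^{-1})_{ij}$ to the field of rational functions on $\cL$.
It is therefore a homogeneous prime ideal with $\dim\R[\Sigma]/I_G\le c$. Its
real zero set $X$ is a closed cone. The linear equations of $\cL$, applied to
the adjugate of $(\sigma_{ij})$, give elements of $I_G$. So for an invertible
symmetric matrix $S$,
\begin{equation}\label{eq:member}
S\in X\iff S^{-1}\in\cL.
\end{equation}

\subsection{Block graphs}

Write $u\sim_x v$ if $u$ and $v$ lie in a common component of $G-x$. Otherwise
we say that $x$ \emph{separates} $u$ from $v$; this includes the cases $u=x$
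and $v=x$. If $x$ separates $u$ from $v$ and $u'\sim_x u$, then $x$ also
separates $u'$ from $v$.

\begin{definition}
The graph $G$ is a \emph{block graph} if any two distinct non-adjacent
vertices are separated by a third vertex.
\end{definition}

By Menger's theorem this is the usual notion: all $2$-connected components are
cliques, so that $G$ is built by gluing complete graphs at single vertices.

\begin{lemma}\label{lem:block}
In a block graph, any two vertices $u,v$ are joined by a unique shortest path
$u\lra v$, and its vertices are exactly those that separate $u$ from $v$.
\end{lemma}

\begin{proof}
A separating vertex lies on every path from $u$ to $v$. Conversely, let
$a,x,b$ be consecutive on a shortest path from $u$ to $v$. Then $a$ and $b$
are non-adjacent, and the only third vertex that can separate them is $x$.
Since $u\sim_x a$ and $v\sim_x b$, the vertex $x$ separates $u$ from $v$. Thus
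a shortest path lists the separating vertices in order of distance from $u$.
\end{proof}

\subsection{Triangle regularity}

\begin{definition}
The colored graph $G$ is \emph{triangle-regular} if the following hold.
\begin{enumerate}
\item[(R1)] For $i\in V$, the multiset of colors $\lambda(il)$ with
$l\in N(i)$ depends only on $\lambda(i)$.
\item[(R2)] For $ij\in E$, the multiset $\{\lambda(i),\lambda(j)\}$ depends
only on $\lambda(ij)$.
\item[(R3)] For $ij\in E$, the multiset of unordered pairs
$\{\lambda(il),\lambda(jl)\}$ with $l\in N(i)\cap N(j)$ depends only on
$\lambda(ij)$.
\end{enumerate}
\end{definition}

These are the vertex regularity, edge regularity and edge triangle regularity
of \cite{BDM}. Recording also the vertex colors of the triangles in (R3) would
change nothing, since by (R2) they are determined by the three edge colors.

\section{Statement of the main theorem}\label{sec:statement}

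In a block graph, let $E(i\lra j)$ be the edge set of $i\lra j$, and let
$\Lambda(i\lra j)$ be the multiset of the colors of all its vertices and edges.

\begin{theorem}[{\cite[Theorem 3.1]{BDM}}]\label{thm:full}
Binomials generate $I_G$ precisely when $G$ is a triangle-regular block graph.
In that case $I_G$ is generated by
\begin{align}
&\sigma_{ij}-\sigma_{kl}
&&\text{with }\Lambda(i\lra j)=\Lambda(k\lra l),\label{eq:lin}\\
&\sigma_{ij}\sigma_{kl}-\sigma_{ik}\sigma_{jl}
&&\text{with }E(i\lra j)\uplus E(k\lra l)=E(i\lra k)\uplus E(j\lra l),
\label{eq:quad}
\end{align}
where $\uplus$ is the union of multisets.
\end{theorem}

\section{A binomial ideal forces a triangle-regular block graph}\label{sec:nec}

In this section we assume that $I_G$ is generated by binomials. Monomials are
multiplicative, so $X$ is closed under entrywise products.

\begin{lemma}\label{lem:lead}
The matrix $T_\eps=(\eps^{d(i,j)})_{i,j}$ lies in $X$ for all $\eps>0$.
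Moreover, let $Z\in\cL$ be diagonal with positive diagonal entries, and let
$Y\in\cL$ have zero diagonal and positive entries on all edges. Then
$\pi(YZY)\in\cL$.
\end{lemma}

\begin{proof}
For small $\eps$, the set $X$ contains
\[
\Sigma_\eps=(Z^{-1}-\eps Y)^{-1}=Z+\eps ZYZ+\eps^2ZYZYZ+\cdots.
\]
The lowest-order term of its $(i,j)$ entry is $b_{ij}\eps^{d(i,j)}$ with
$b_{ij}>0$. If two monomials agree on $X$, then their lowest-order terms on
$\Sigma_\eps$ have the same exponent and the same coefficient. Hence every
binomial in $I_G$ vanishes at $T_\eps$ and at
$B_\eps=(b_{ij}\eps^{d(i,j)})_{i,j}$, and both matrices lie in $X$.

Up to order two, $B_\eps$ differs from $\Sigma_\eps$ only in lacking the
$\eps^2$-terms on the diagonal and on the edges. That is,
$B_\eps=\Sigma_\eps-\eps^2Z\,\pi(YZY)\,Z+O(\eps^3)$, and therefore
\[
B_\eps^{-1}=Z^{-1}-\eps Y+\eps^2\pi(YZY)+O(\eps^3).
\]
By \eqref{eq:member}, all Taylor coefficients of $B_\eps^{-1}$ lie in $\cL$.
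\end{proof}

\begin{proposition}\label{prop:block}
The graph $G$ is a block graph.
\end{proposition}

\begin{proof}
For small $\eps>0$, the matrix $K=T_\eps^{-1}$ lies in $\cL$ by
\eqref{eq:member}. Since $\pi(T_\eps)=\Id+\eps A$ and the other entries of
$T_\eps$ are $O(\eps^2)$, we have
\[
k_{uu}=1+O(\eps^2),\qquad
k_{uw}=-\eps+|N(u)\cap N(w)|\,\eps^2+O(\eps^3)\quad\text{for }w\in N(u).
\]
Fix a vertex $v$. For $u\ne v$, let $P$ and $Q$ be the sets of neighbors of
$u$ whose distance to $v$ is $d(u,v)-1$ and $d(u,v)$, respectively. Then
\[
0=\eps^{-d(u,v)}(KT_\eps)_{uv}
=1-|P|+\eps\Big(\sum_{w\in P}|N(u)\cap N(w)|-|Q|\Big)+O(\eps^2).
\]
So $P$ has a single element $p(u)$, and $|Q|=|N(u)\cap N(p(u))|$. A common
neighbor of $u$ and $p(u)$ has distance at most $d(u,v)$ to $v$ and is not in
$P$, so it is in $Q$. Hence $Q=N(u)\cap N(p(u))$, and $p(w)=p(u)$ for all
$w\in Q$. Thus every edge of $G$ joins either a vertex to its image under $p$,
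or two vertices with the same image.

Now let $d(u,v)\ge2$ and $x=p(u)$. Consider the set of vertices that are
mapped to $x$ by a positive power of $p$. It contains $u$ but not $v$, and
every edge leaving it ends at $x$. So the third vertex $x$ separates $u$ from
$v$.
\end{proof}

\begin{proposition}\label{prop:regular}
The colored graph $G$ is triangle-regular.
\end{proposition}

\begin{proof}
Take $Z=\Id$ in Lemma~\ref{lem:lead}. It says that
$\sum_{l\in N(i)}y_{il}^2$ is color-constant on $V$ and that
$\sum_{l\in N(i)\cap N(j)}y_{il}y_{jl}$ is color-constant on $E$. The entries
of $Y$ are arbitrary positive numbers, one for each edge color, so comparing
monomials gives (R1) and (R3).

For (R2), let $z$ be a positive color-constant vector and $Z=\diag(z)$. By
Lemma~\ref{lem:lead} with $Y=A$, the function $(Az)_i=(AZA)_{ii}$ is
color-constant. So $K=\diag\big((Az)_i/z_i\big)-A$ lies in $\cL$. The identity
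\[
w^{\top}Kw=\sum_{ij\in E}z_iz_j\Big(\frac{w_i}{z_i}-\frac{w_j}{z_j}\Big)^2
\]
shows that $K$ is positive semidefinite with kernel $\R z$, as $G$ is
connected. Hence $X$ contains
\[
\lim_{\eps\downarrow0}\ \|z\|^2\,\eps\,(K+\eps\Id)^{-1}=zz^{\top}.
\]
For small $\eps>0$, it then also contains the entrywise product of $zz^\top$
and $(\Id+\eps A)^{-1}$, which is $Z(\Id+\eps A)^{-1}Z$. By \eqref{eq:member}
we get $Z^{-1}(\Id+\eps A)Z^{-1}\in\cL$, so $z_iz_j$ is color-constant on $E$.
Letting $z$ take distinct prime values on distinct vertex colors gives (R2).
\end{proof}

\section{Triangle-regular block graphs have a binomial ideal}\label{sec:suf}

From now on, $G$ is a triangle-regular block graph. Take a variable $t_\gamma$
for each color $\gamma$, and define the \emph{shortest path map}
\[
\psi\colon\R[\Sigma]\to\R[t],\qquad
\sigma_{ij}\mapsto\prod_{\gamma\in\Lambda(i\lra j)}t_\gamma .
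\]
For $t\in\R_{>0}^c$, let $S_t$ be the matrix with entries
$\psi(\sigma_{ij})(t)$. The set $\Omega$ of those $t$ for which $S_t$ is
positive definite is open. It is nonempty, as one sees by making the edge
variables small.

\begin{proposition}\label{prop:inverse}
For all $t\in\Omega$ we have $S_t^{-1}\in\cL$.
\end{proposition}

\begin{proof}
Put $D=\diag(t_{\lambda(i)}^{-1/2})$ and $S=DS_tD$. The entry $s_{ij}$ is the
product of the numbers $t_{\lambda(uv)}(t_{\lambda(u)}t_{\lambda(v)})^{1/2}$
over the edges $uv$ of $i\lra j$. In particular, $s_{ii}=1$ and
\begin{equation}\label{eq:mult}
s_{ij}=s_{ix}s_{xj}\quad\text{whenever $x$ separates $i$ from $j$.}
\end{equation}
By (R2) we have $\pi(S)\in\cL$ and $D\cL D=\cL$. So it suffices to prove that
$S^{-1}\in\cL$.

\emph{Step 1: $S^{-1}\in\cU$.} Fix $i$ and put $W=N(i)\cup\{i\}$. The
principal submatrix of $S$ on $W$ is invertible, so there is a vector $w$
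supported on $W$ with $(Sw)_l=\delta_{li}$ for all $l\in W$. Let $j\notin W$,
and let $x$ be the neighbor of $i$ on $i\lra j$. Every $l\in W$ satisfies
$l=x$ or $l\sim_x i$, so $x$ separates $j$ from all of $W$. By
\eqref{eq:mult}, $(Sw)_j=s_{jx}(Sw)_x=0$. Thus $w$ is the $i$-th column of
$S^{-1}$.

\emph{Step 2: $S^{-1}\in\cL$.} Consider the linear map
\[
\Phi\colon\cU\to\cU,\qquad\Phi(K)=\pi(KS+SK).
\]
It is injective, because $\tr(K\Phi(K))=2\tr(KSK)>0$ for nonzero $K\in\cU$. We
claim that $\Phi(\cL)\subseteq\cL$. Let $K\in\cL$. By (R1), the function
\[
a_i=(KS)_{ii}=k_{ii}+\sum_{l\in N(i)}k_{il}s_{il}
\]
is color-constant, and $\Phi(K)_{ii}=2a_i$. For an edge $ij$ we have
\[
(KS)_{ij}=s_{ij}a_i+\sum_{l\in N(i)}k_{il}(s_{jl}-s_{ij}s_{il}).
\]
If $l\ne j$ is not adjacent to $j$, then $l,i,j$ is a shortest path, and the
term for $l$ vanishes by \eqref{eq:mult}. Adding the same formula for
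$(KS)_{ji}$ gives
\begin{align*}
\Phi(K)_{ij}={}&s_{ij}(a_i+a_j)+2k_{ij}(1-s_{ij}^2)\\
&+\sum_{l\in N(i)\cap N(j)}
\big(k_{il}s_{jl}+k_{jl}s_{il}-s_{ij}(k_{il}s_{il}+k_{jl}s_{jl})\big).
\end{align*}
The first line depends only on $\lambda(ij)$ by (R2), and the second by (R3).
This proves the claim.

So $\Phi$ maps $\cL$ bijectively to itself, and the unique solution $K\in\cU$
of $\Phi(K)=2\Id$ lies in $\cL$. By Step 1, this solution is $S^{-1}$.
\end{proof}

\begin{corollary}\label{cor:kernel}
We have $I_G=\ker\psi$. In particular, $I_G$ is spanned by the binomials
$m-m'$, where $m,m'$ are monomials with $\psi(m)=\psi(m')$.
\end{corollary}

\begin{proof}
If $f\in I_G$, then $\psi(f)$ vanishes on $\Omega$ by
Proposition~\ref{prop:inverse}, so $I_G\subseteq\ker\psi$. Every $t_\gamma$
equals $\psi(\sigma_{ii})$ for a vertex $i$ or
$\psi(\sigma_{ij})/\psi(\sigma_{ii}\sigma_{jj})$ for an edge $ij$. Hence
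$\dim\R[\Sigma]/\ker\psi=c\ge\dim\R[\Sigma]/I_G$. Both ideals are prime, so
they are equal. The second statement holds for the kernel of any monomial map.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Combinatorial properties of shortest paths}\label{sec:comb}

Call two shortest paths \emph{equivalent} if they have the same multiset
$\Lambda$.

\begin{lemma}\label{lem:transport}
If $\lambda(i)=\lambda(i')$, then every shortest path starting at $i$ is
equivalent to one starting at $i'$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:kernel}, $\sigma_{ii}-\sigma_{i'i'}$ vanishes on $X$.
For $t\in\Omega$ and small $\eps$, the set $X$ contains
$(S_t^{-1}+\eps\Id)^{-1}=S_t-\eps S_t^2+O(\eps^2)$. Hence
$(S_t^2)_{ii}=(S_t^2)_{i'i'}$ on $\Omega$, that is,
$\sum_j\psi(\sigma_{ij})^2=\sum_j\psi(\sigma_{i'j})^2$ in $\R[t]$. Now compare
monomials.
\end{proof}

Define the \emph{depth} of a vertex $v$ as its eccentricity
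$h(v)=\max_w d(v,w)$. It is color-constant by Lemma~\ref{lem:transport}, and
it changes by at most one along an edge.

\begin{lemma}\label{lem:shape}
Every vertex has at most one neighbor of smaller depth. Along a shortest path,
the depth first strictly decreases, then stays constant for at most one step,
and then strictly increases; each phase may be empty.
\end{lemma}

\begin{proof}
Given $v$, choose $w$ with $d(v,w)=h(v)$. A neighbor of smaller depth is closer
to $w$, so it is the second vertex of $v\lra w$. If $u,v,u'$ are consecutive on
a shortest path, then $v$ separates $u$ from $u'$, and hence separates $w$ from
at least one of them. That one has distance $h(v)+1$ to $w$. So $h(u)\le h(v)$
implies $h(u')>h(v)$.
\end{proof}

The neighbor of smaller depth, if there is one, is the \emph{parent}. We say
that $i$ is \emph{below} $x$ if $x$ is reached from $i$ by passing to the
parent zero or more times. The \emph{top} of a shortest path is the set
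$\{x,y\}$ of its vertices of least depth. It is a vertex ($x=y$) or an edge,
and in either case it has a color, which determines its depth. With suitable
names, $i\lra j$ consists of the chain of parents from $i$ to $x$, the chain of
parents from $j$ to $y$, and the edge $xy$ if $x\neq y$.

\begin{lemma}\label{lem:chains}\leavevmode
\begin{enumerate}
\item If $j$ is below $y$, then $y$ lies on every shortest path that starts at
$j$ and has a top of depth at most $h(y)$.
\item If $xy$ is an edge with $h(x)=h(y)$, and $i,j$ are below $x,y$,
respectively, then $i\lra j$ has top $\{x,y\}$.
\item If $\lambda(x)=\lambda(x')$, then the chains of parents of $x$ and $x'$
carry the same sequence of vertex and edge colors, and the same vertex colors
occur below $x$ and below $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a path follows the chain of parents of $j$ at least until depth
$h(y)$.

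(2) By (1), $y$ separates $j$ from $x$. The chain from $i$ to $x$ avoids $y$,
so $y$ separates $j$ from $i$. Symmetrically, so does $x$. Hence $xy$ is a step
of constant depth on $i\lra j$.

(3) By (R1) and (R2), for each edge $xu$ there is an edge $x'u'$ of the same
color with $\lambda(u')=\lambda(u)$, and hence with $h(u')=h(u)$. Apply this
repeatedly, upwards for the first statement and downwards for the second.
\end{proof}

We identify the variable $\sigma_{ij}$ with the path $i\lra j$, and a monomial
with a multiset of paths. Every path has two endpoints, which coincide for
$\sigma_{ii}$.

\begin{lemma}\label{lem:type}
For a monomial $m$, the image $\psi(m)$ determines the multiset of its endpoint
colors and the multiset of its top colors. Two shortest paths are equivalent if
and only if they have the same endpoint colors and the same top color.
\end{lemma}

\begin{proof}
Fix a vertex color $\alpha$. Summing over the paths in $m$, let $n$ count the
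vertices $v$ of color $\alpha$, let $e$ count the pairs of such a $v$ and a
neighbor $u$ of $v$ on the path, and let $e'$ count those pairs with
$h(u)\le h(v)$. By (R2), the contribution of an edge to $e$ and to $e'$ depends
only on its color. So $\psi(m)$ determines $n$, $e$ and $e'$. There are $2n-e$
endpoints of color $\alpha$ and, by Lemma~\ref{lem:shape}, $n-e'$ tops of color
$\alpha$. The tops that are edges are exactly the edges in $m$ whose ends have
equal depth, and these too are recognized by their colors.

This proves the first statement and the ``only if'' part of the second. The
``if'' part follows from Lemma~\ref{lem:chains}(3).
\end{proof}

\begin{lemma}\label{lem:place}
Let $\{x,y\}$ be the top of some shortest path, and suppose that it has the
same color as the top of $i\lra j$. Let $i'$ be a vertex below $x$ with
$\lambda(i')=\lambda(i)$. Then there is a vertex $j'$ below $y$ such that
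$i'\lra j'$ has top $\{x,y\}$ and is equivalent to $i\lra j$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:transport} gives a path $i'\lra j''$ equivalent to $i\lra j$.
Its top has the color of $\{x,y\}$, hence depth $h(x)$, and so it contains $x$
by Lemma~\ref{lem:chains}(1). If $x=y$, take $j'=j''$. Otherwise this top is an
edge $xy''$ with $j''$ below $y''$, and $\lambda(y'')=\lambda(y)$ by (R2). By
Lemma~\ref{lem:chains}(3) there is a vertex $j'$ below $y$ with the color of
$j''$. It has the required properties by Lemmas~\ref{lem:chains}(2)
and~\ref{lem:type}.
\end{proof}

\section{Generators of the vanishing ideal}\label{sec:gens}

Let $J$ be the ideal generated by \eqref{eq:lin} and \eqref{eq:quad}. The two
monomials in \eqref{eq:quad} have the same edges and the same endpoints, and
hence the same vertices, all counted with multiplicity. So
$J\subseteq\ker\psi$. The following \emph{moves} do not change a monomial
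modulo $J$:
\begin{itemize}
\item replacing a path by an equivalent path;
\item a \emph{swap at $y$}, which replaces $\sigma_{pq}\sigma_{p'q'}$ by
$\sigma_{pq'}\sigma_{p'q}$, provided that $y$ lies on all four paths.
\end{itemize}
Indeed, in a swap both products consist of the edges of the paths from $y$ to
$p,q,p',q'$, so their difference is of the form \eqref{eq:quad}.

\begin{proposition}\label{prop:exchange}
Let $m,m'$ be monomials of positive degree with $\psi(m)=\psi(m')$. Then moves
transform $m$ and $m'$ into two monomials with a common variable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:type}, $m$ and $m'$ have the same multisets of endpoint
colors and of top colors, and moves preserve these. Among the top colors, let
$\tau$ be one of maximal depth. Choose factors $\sigma_{kl}$ of $m$ and
$\sigma_{ij}$ of $m'$ with top color $\tau$, and let $\nu\in\{0,1,2\}$ be the
size of the intersection of the multisets $\{\lambda(k),\lambda(l)\}$ and
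$\{\lambda(i),\lambda(j)\}$. If $\nu=2$, the two paths are equivalent and we
are done. So it suffices to show that for $\nu<2$, moves produce either a
common variable or two such factors with larger $\nu$.

\emph{Step 1: aligning the two paths.} If $\nu=1$, name the endpoints so that
$\lambda(i)=\lambda(k)$. Let $\{x,y\}$ be the top of $k\lra l$, with $k$ below
$x$ and $l$ below $y$. If $\nu=1$, put $i'=k$. If $\nu=0$, then by (R2) we can
name $i,j$ so that $i$ is below a vertex of color $\lambda(x)$, and
Lemma~\ref{lem:chains}(3) gives a vertex $i'$ below $x$ of color $\lambda(i)$.
After the replacement provided by Lemma~\ref{lem:place}, we may assume that
$i\lra j$ has top $\{x,y\}$, with $i$ below $x$ and $j$ below $y$, and that
$i=k$ if $\nu=1$. We may also assume that
\begin{equation}\label{eq:sep}
y\text{ separates each of $i,k$ from each of $j,l$.}
\end{equation}
This is clear if $i=k$, and it follows from Lemma~\ref{lem:chains}(2) if
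$x\ne y$. In the remaining case we have $\nu=0$ and $x=y$. As $y$ separates $i$
from $j$ and $k$ from $l$, \eqref{eq:sep} can fail only if $k\sim_y j$ or
$i\sim_y l$. In both situations it holds after interchanging the names $k$
and $l$.

\emph{Step 2: finding two more paths through $y$.} The color $\lambda(j)$
occurs more often among the endpoints of $\sigma_{ij}$ than among those of
$\sigma_{kl}$. So $m/\sigma_{kl}$ has an endpoint of this color. Likewise,
$m'/\sigma_{ij}$ has an endpoint of color $\lambda(l)$. By
Lemma~\ref{lem:transport} we may assume that, for some vertices $r$ and $s$,
\[
\sigma_{kl}\sigma_{jr}\text{ divides }m,\qquad
\sigma_{ij}\sigma_{ls}\text{ divides }m'.
\]
Both $j$ and $l$ are below $y$, and no top in $m$ or $m'$ has depth greater
than $h(y)$. By Lemma~\ref{lem:chains}(1), $y$ separates $j$ from $r$ and $l$
from $s$.

\emph{Step 3: swapping at $y$.} There are three cases.
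\begin{enumerate}
\item If $y$ separates $l$ from $r$, replace $\sigma_{kl}\sigma_{jr}$ by
$\sigma_{kj}\sigma_{lr}$ in $m$. The path $k\lra j$ is $k\lra y$ followed by
the descent from $y$ to $j$, so it has top $\{x,y\}$. The factors
$\sigma_{kj}$ and $\sigma_{ij}$ have larger $\nu$.
\item If $y$ separates $j$ from $s$, replace $\sigma_{ij}\sigma_{ls}$ by
$\sigma_{il}\sigma_{js}$ in $m'$. Symmetrically, $\sigma_{kl}$ and
$\sigma_{il}$ have top $\{x,y\}$ and larger $\nu$.
\item Otherwise $l\sim_y r$ and $j\sim_y s$. Then $y$ separates $j$ from $l$,
$k$ from $r$, and $i$ from $s$. Replace $\sigma_{kl}\sigma_{jr}$ by
$\sigma_{jl}\sigma_{kr}$ in $m$, and $\sigma_{ij}\sigma_{ls}$ by
$\sigma_{jl}\sigma_{is}$ in $m'$. Now $\sigma_{jl}$ is a common
variable.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
The equivalence is given by Propositions~\ref{prop:block}
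and~\ref{prop:regular} and Corollary~\ref{cor:kernel}. By that corollary, it
remains to show that $m-m'\in J$ whenever $m,m'$ are monomials with
$\psi(m)=\psi(m')$. By Lemma~\ref{lem:type} they have the same degree, and we
use induction on it, degree zero being trivial. In positive degree,
Proposition~\ref{prop:exchange} gives a variable $\sigma$ and monomials
$m_1,m_1'$ with $m\equiv\sigma m_1$ and $m'\equiv\sigma m_1'$ modulo $J$. Since
$J\subseteq\ker\psi$, we have $\psi(m_1)=\psi(m_1')$. By induction
$m_1-m_1'\in J$, and hence $m-m'\in J$.
\end{proof}

\end{document}
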